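\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\BP}{BP}
\newcommand{\dd}{\mathbb{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\sbf}{\mathbf{S}}

\begin{document}

\title[A short proof that corona implies $\BP^2$]{A short proof that coronizations imply\\ big pieces squared}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bortz, Hoffman, Hofmann, Luna Garcia and Nystr\"om showed that a $d$-regular subset of a metric space which admits a coronization with respect to a family of uniformly $d$-regular sets has big pieces squared of that family. We give a short proof, in the same generality, in which their induction on the Carleson packing constant is replaced by one greedy selection. The only result we quote in the proof is the existence of dyadic cubes. Both big pieces constants turn out to be independent of the packing constant.
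\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The theory of uniform rectifiability of G.~David and S.~Semmes \cite{DS1}, \cite{DS2} offers two ways to compare a regular set $E\subset\mathbb R^n$ with Lipschitz graphs. A coronization says that $E$ stays \emph{close} to a graph throughout each of a sparse family of stopping time regimes. A big pieces condition says that $E$ \emph{coincides} with a graph on a fixed proportion of every ball. The first property characterizes uniformly rectifiable sets, while the second is strictly stronger, by an unpublished example of Hrycak. One iteration closes the gap: uniformly rectifiable sets have big pieces of sets which have big pieces of Lipschitz graphs. This was shown in \cite{DS2} in large codimension, and by J.~Azzam and R.~Schul \cite{AS} in general. S.~Bortz and S.~Hofmann \cite{BH} gave another proof in codimension one.

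S.~Bortz, J.~Hoffman, S.~Hofmann, J.-L.~Luna Garcia and K.~Nystr\"om \cite{BHHLN} discovered that neither the graphs nor the Euclidean structure matter here. Our aim is to give a simpler proof of their theorem. Throughout, $(X,\dist)$ is a metric space of infinite diameter, $\mu$ is a Borel regular measure on $X$, and $d\in(0,\infty)$. The quantitative form of the following statement opens Section \ref{proof.sect}.

\begin{theorem}[{\cite[Theorem 1.1]{BHHLN}}]\label{main.thrm}
Let $\E$ be a family of subsets of $X$ which are $d$-regular with a common constant. Every $d$-regular set $E\subset X$ admitting a coronization with respect to $\E$ (Definition \ref{corona.def}) has big pieces squared of $\E$ (Definition \ref{bp.def}).
\end{theorem}

This theorem is used to pass from coronizations to geometric lemmas, for instance in parabolic space \cite{BHHLN}, \cite{BHHLN2} and in Heisenberg groups \cite{CFZ}. The only earlier proof we know in this generality is the original one, by extrapolation of Carleson measures. There, a local and a global hypothesis are carried together through an induction on the packing constant. Each step uses the stopping time decomposition of \cite[Lemma 7.2]{HM}, a covering lemma and a case analysis, and retains only a fraction of the cube under consideration.

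We retain the whole cube. To each of its dyadic subcubes we attach a \emph{patch} of the approximating set, of comparable size. We then run through the patches from large to small, and select a patch unless it is close to one selected before. A rejected patch is not needed, since its neighbor already supplies a big piece at that location and scale. On the other hand, nested cubes of one regime have nested patches, so the cubes selected from one regime are disjoint. The selected cubes therefore inherit the packing condition of the coronization, and this gives upper regularity.

The same selection, followed by a diagonal argument, treats all of $E$ at once.

\begin{theorem}\label{superset.thrm}
Under the hypotheses of Theorem \ref{main.thrm}, $E$ is contained in a single $d$-regular set with big pieces of $\E$.
\end{theorem}

Here too our contribution is the proof and the constants. J.~Krandel and R.~Schul \cite{KS} showed that a set with big pieces squared of $\E$ lies in a regular set with big pieces of $\E$, so in their setting Theorem \ref{superset.thrm} follows by combining \cite{BHHLN} and \cite{KS}. In particular, the idea of enlarging the given set, rather than discarding parts of it, is present in \cite{KS}. From \cite{BHHLN} we borrow the idea of assembling the intermediate set from separated portions of the approximating sets, and the division into large and small portions in the upper regularity estimate. The selection rule is modeled on the classical ones for nested nets and for the Vitali covering lemma.

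Section \ref{prelim.sect} collects the definitions. Section \ref{proof.sect} contains the complete proof of Theorem \ref{main.thrm}. In Section \ref{superset.sect} we apply the construction to obtain Theorem \ref{superset.thrm}.

\section{Preliminaries}\label{prelim.sect}

Balls $B(x,r)$ are open, and the distance between two sets is the infimum of the distances between their points. The constants implicit in $\lesssim$ and $\approx$ depend only on $d$ and on the parameters $C_*$ and $\eta$ below. Dependence on the packing constant will always be displayed.

\begin{definition}[$d$-regularity]
A nonempty closed set $Y\subset X$ is $d$-regular with constant $C$, written $Y\in\Reg(C)$, if
\[
C^{-1}r^d\le\mu(Y\cap B(x,r))\le Cr^d,\qquad x\in Y,\ r>0.
\]
\end{definition}

By recentering, the upper bound holds for all $x\in X$, with $2^dC$ in place of $C$.

\subsection{Dyadic notation}

\begin{lemma}[Dyadic cubes, \cite{Ch}, \cite{HK}]\label{cubes.lem}
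There are $a_0,C_1>0$, depending only on $d$ and $C_*$, such that every $Y\in\Reg(C_*)$ has countable Borel partitions $\dd_k(Y)$, $k\in\mathbb Z$, with the following properties. The partition $\dd_{k+1}(Y)$ refines $\dd_k(Y)$. Each $Q\in\dd_k(Y)$ has diameter at most $C_12^{-k}$, and contains $Y\cap B(x_Q,a_02^{-k})$ for some $x_Q\in Y$.
\end{lemma}

The references use a small ratio between consecutive scales. One obtains the form above by taking that ratio to be a power of $1/2$ and repeating generations.

We write $\dd(Y)$ for the collection of all cubes, and $\ell(Q)=2^{-k}$ for the length of $Q\in\dd_k(Y)$. A cube is understood to carry its generation, so that between cubes $Q'\subseteq Q$ includes the requirement $\ell(Q')\le\ell(Q)$. By regularity $\mu(Q)\approx\ell(Q)^d$. Consequently a bounded set meets only finitely many cubes of each generation.

\subsection{Corona decompositions and big pieces}
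The next two definitions are those of \cite{BHHLN}. A collection $\sbf$ of cubes is \emph{coherent} if it has a top cube $Q(\sbf)\in\sbf$ containing all its members, if $Q\in\sbf$ and $Q\subseteq R\subseteq Q(\sbf)$ imply $R\in\sbf$, and if each cube of $\sbf$ has all or none of its children in $\sbf$.

\begin{definition}[Coronizations]\label{corona.def}
Let $E\in\Reg(C_*)$, $\E\subseteq\Reg(C_*)$, $\eta>0$ and $K>1$. An $(\eta,K)$-coronization of $E$ with respect to $\E$ is a partition of $\dd(E)$ into a collection $\mathcal B$ of \emph{bad} cubes and a family of coherent collections $\sbf$, called \emph{regimes}, subject to two conditions.
\begin{enumerate}
\item There is a \emph{packing constant} $C_{\eta,K}<\infty$ such that
\[
\sum_{Q\in\mathcal B,\ Q\subseteq R}\mu(Q)+\sum_{\sbf:\,Q(\sbf)\subseteq R}\mu(Q(\sbf))\le C_{\eta,K}\,\mu(R),\qquad R\in\dd(E).
\]
\item Each regime $\sbf$ has a set $\Gamma_\sbf\in\E$ such that
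\[
\sup_{x\in KQ}\dist(x,\Gamma_\sbf)<\eta\,\ell(Q),\qquad Q\in\sbf,
\]
where $KQ=\{x\in E:\dist(x,Q)\le(K-1)\diam Q\}$.
\end{enumerate}
\end{definition}

If $E$ and $\E$ come with different regularity constants, $C_*$ denotes the larger one.

\begin{definition}[Big pieces]\label{bp.def}
The class $\BP(\E)(\theta,C)$ consists of the sets $F\in\Reg(C)$ such that, whenever $x\in F$ and $r>0$, some $\Gamma\in\E$ satisfies
\[
\mu(\Gamma\cap F\cap B(x,r))\ge\theta r^d.
\]
A set has big pieces squared of $\E$ if it belongs to $\BP\big(\BP(\E)(\theta,C')\big)(\theta',C'')$ for some $\theta,\theta'>0$ and $C',C''>1$.
\end{definition}

\section{Proof of Theorem \ref{main.thrm}}\label{proof.sect}

We prove the theorem in the following form.

\smallskip
\noindent{\it Let $E\in\Reg(C_*)$ admit an $(\eta,K)$-coronization with respect to $\E\subseteq\Reg(C_*)$, for some $\eta>0$ and $K>1$. There are constants
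\begin{equation}\label{constants.eq}
\theta\gtrsim1,\qquad C'\lesssim 1+C_{\eta,K}
\end{equation}
such that every $Q_0\in\dd(E)$ is contained in a set $F\in\BP(\E)(\theta,C')$. Consequently $E\in\BP\big(\BP(\E)(\theta,C')\big)(\theta',C_*)$, where $\theta'>0$ depends only on $d$ and $C_*$.}
\smallskip

The last assertion is immediate from the first. Given $x\in E$ and $r>0$, take $Q_0\ni x$ with $C_1\ell(Q_0)<r\le2C_1\ell(Q_0)$. Then $F\cap E\cap B(x,r)$ contains $Q_0$, whose measure is at least $\theta'r^d$. It remains to construct $F$.

\subsection{Preliminary observations}
We first dispose of the bad cubes. A bad cube $Q$ has a subcube which is not bad, for otherwise every generation of its subcubes would contribute $\mu(Q)$ to the packing sum. Hence $\dist(Q,\Gamma)<\eta\,\ell(Q)$ for some $\Gamma\in\E$. We declare $\{Q\}$ to be a regime, with this $\Gamma$ as its approximating set. The regimes now partition $\dd(E)$, and they satisfy
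\begin{gather}
\sum_{\sbf:\,Q(\sbf)\subseteq R}\mu(Q(\sbf))\le C_{\eta,K}\,\mu(R),\qquad R\in\dd(E),\label{packing.eq}\\
\dist(Q,\Gamma_\sbf)<\eta\,\ell(Q),\qquad Q\in\sbf.\label{close.eq}
\end{gather}

Fix a system of dyadic cubes on each $\Gamma_\sbf$. For $Q\in\sbf$, define the \emph{patch} $P_Q$ to be the closure of
\[
\bigcup\big\{T\in\dd(\Gamma_\sbf):\ \ell(T)=\ell(Q),\ \dist(T,Q)<\eta\,\ell(Q)\big\},
\]
and call $\ell(P_Q):=\ell(Q)$ its length. This is a closed subset of $\Gamma_\sbf$, and it is nonempty by \eqref{close.eq}. With $\Lambda:=3C_1+2\eta$, the triangle inequality and the regularity of $\Gamma_\sbf$ give
\begin{equation}\label{size.eq}
\diam(Q\cup P_Q)\le\Lambda\,\ell(Q),\qquad \mu(P_Q)\lesssim\mu(Q).
\end{equation}
Moreover,
\begin{equation}\label{nested.eq}
P_{Q'}\subseteq P_Q\quad\text{whenever $Q'\subseteq Q$ belong to the same regime,}
\end{equation}
since if $T'$ is one of the cubes defining $P_{Q'}$, then its ancestor of length $\ell(Q)$ is one of the cubes defining $P_Q$.

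\subsection{Selecting the patches}
Fix $Q_0\in\dd(E)$, and let $\Gamma_0\supseteq P_{Q_0}$ be the approximating set of its regime. We regard $\Gamma_0$ as one more patch, of length $\infty$, and we select it first. Next we list the cubes $Q\subseteq Q_0$ in a sequence of non-increasing length. Going through the list, we \emph{select $P_Q$ if and only if its distance to each previously selected patch is at least $2\ell(Q)$}. This rule has two immediate consequences.
\begin{itemize}
\item[(S)] \emph{Separation.} Any two selected patches $P,P'$ satisfy
\[
\dist(P,P')\ge2\min\{\ell(P),\ell(P')\}.
\]
\item[(M)] \emph{Maximality.} For each listed cube $Q$ there is a selected patch $P$, possibly $P_Q$ itself, with $\ell(P)\ge\ell(Q)$ and $\dist(P_Q,P)<2\ell(Q)$.
\end{itemize}
Let $\F$ be the collection of cubes at which a patch was selected, and set
\[
F:=\overline{Q_0}\,\cup\,\Gamma_0\,\cup\bigcup_{Q\in\F}P_Q.
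\]

\begin{lemma}\label{select.lem}
The selected patches have the following properties.
\begin{enumerate}
\item[(a)] A ball of radius $r$ meets at most one selected patch of length at least $r$.
\item[(b)] If $x\in F$ and $s\in2^{\mathbb Z}$, then $\dist(x,P)\le(2\Lambda+2)s$ for some selected patch $P$ of length at least $s$.
\item[(c)] For every $R\in\dd(E)$,
\[
\sum_{Q\in\F,\ Q\subseteq R}\mu(Q)\le(1+C_{\eta,K})\,\mu(R).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows at once from (S).

For (b), we may assume that $x$ lies in no selected patch of length at least $s$. Then $x$ lies in $\overline{Q_0}$ or in a shorter selected patch, so by \eqref{size.eq} there is $y\in Q_0$ with $\dist(x,y)\le\Lambda s$. If $s>\ell(Q_0)$, then $\dist(y,\Gamma_0)\le\Lambda s$ by \eqref{size.eq}, and we take $P=\Gamma_0$. Otherwise we apply (M) to the cube of length $s$ containing $y$. By \eqref{size.eq}, the resulting patch satisfies $\dist(y,P)\le(\Lambda+2)s$.

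For (c), note that two different cubes of $\F$ in the same regime cannot be nested, by \eqref{nested.eq} and (S). They are therefore disjoint. Thus a regime $\sbf$ with $Q(\sbf)\subseteq R$ contributes at most $\mu(Q(\sbf))$ to the sum, and by \eqref{packing.eq} all such regimes together contribute at most $C_{\eta,K}\,\mu(R)$. If any other regime $\sbf$ contributes, then $Q\subseteq R\subseteq Q(\sbf)$ for some $Q\in\sbf$, so $R\in\sbf$ by coherence. Only one regime contains $R$, and it contributes at most $\mu(R)$.
\end{proof}

\subsection{Completing the proof of Theorem \ref{main.thrm}}\label{complete.sect}
Since $Q_0\subseteq F$, we need only check that $F\in\BP(\E)(\theta,C')$.

\smallskip
\noindent{\bf $F$ is closed}: Let $x\notin F$, and choose $r>0$ with $(\Lambda+1)r<\dist(x,Q_0)$. The ball $B(x,r)$ misses $\overline{Q_0}$ and, by \eqref{size.eq}, all selected patches of length less than $r$. By Lemma \ref{select.lem}(a) it meets at most one other selected patch. That patch is closed and does not contain $x$, so $\dist(x,F)>0$.

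\smallskip
\noindent{\bf $F$ is upper regular}: Let $B=B(x,r)$. The set $\overline{Q_0}\subseteq E$ contributes $\lesssim r^d$ to $\mu(F\cap B)$. So do the selected patches of length at least $r$, since at most one of them meets $B$, and it lies in a member of $\E$.

Suppose now that $Q\in\F$, that $\ell(Q)<r$, and that $P_Q$ meets $B$. By \eqref{size.eq}, the ancestor $R$ of $Q$ with $r\le\ell(R)<2r$ lies in $B^*:=B(x,(\Lambda+2C_1+1)r)$. These ancestors belong to a single generation, so distinct ones are disjoint. Summing over all such $Q$, and using \eqref{size.eq} and Lemma \ref{select.lem}(c), we obtain
\[
\sum_Q\mu(P_Q)\lesssim\sum_R\ \sum_{Q\in\F,\ Q\subseteq R}\mu(Q)\le(1+C_{\eta,K})\,\mu(E\cap B^*)\lesssim(1+C_{\eta,K})\,r^d.
\]
Hence $\mu(F\cap B)\lesssim(1+C_{\eta,K})\,r^d$.

\smallskip
\noindent{\bf $F$ is lower regular and has big pieces of $\E$}: Let $x\in F$ and $r>0$. Choose $s\in2^{\mathbb Z}$ with $s\le r/(3\Lambda+3)<2s$. By Lemma \ref{select.lem}(b), the open ball $B(x,(2\Lambda+3)s)$ meets a selected patch of length at least $s$. Such a patch, whether or not it is $\Gamma_0$, is the closure of a union of cubes of length $s$ of some $\Gamma\in\E$. The ball therefore meets one of these cubes, say $T$. Since $\diam T\le C_1s\le\Lambda s$, we have $T\subseteq B(x,r)$, and so
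\[
\mu(\Gamma\cap F\cap B(x,r))\ge\mu(T)\approx s^d\approx r^d.
\]
This gives both lower regularity and the big pieces condition, with constants as in \eqref{constants.eq}. Theorem \ref{main.thrm} is proved.\qed

\section{Application to supersets with big pieces}\label{superset.sect}

We now prove Theorem \ref{superset.thrm}, again with constants as in \eqref{constants.eq}. The only new point is that $\dd(E)$ has no largest cube at which to start the list.

\begin{proof}[Proof of Theorem \ref{superset.thrm}]
Let $\Gamma_0$ be any one of the sets $\Gamma_\sbf$. Write $\dd(E)$ as an increasing union of finite collections $\mathcal D_m$. Starting from $\Gamma_0$, run the selection on $\mathcal D_m$, listed by non-increasing length, to obtain a collection $\F_m$. After passing to a diagonal subsequence, we may assume that each cube belongs either to all but finitely many $\F_m$, or to only finitely many. Let $\F$ consist of the cubes of the first kind, and call their patches, together with $\Gamma_0$, selected. Property (S) holds, because any two cubes of $\F$ lie in a common $\F_m$.

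We claim that (M) holds for every $Q\in\dd(E)$. This is clear if $\dist(P_Q,\Gamma_0)<2\ell(Q)$. Otherwise, for every large $m$ there is $Q_m\in\F_m$ with $\ell(Q_m)\ge\ell(Q)$ and $\dist(P_Q,P_{Q_m})<2\ell(Q)$. By the selection rule and \eqref{size.eq},
\[
2\ell(Q_m)\le\dist(P_{Q_m},\Gamma_0)\le\dist(P_Q,\Gamma_0)+(\Lambda+2)\,\ell(Q).
\]
Thus the cubes $Q_m$ belong to finitely many generations and, by \eqref{size.eq} again, lie in a fixed bounded set. Some cube therefore equals $Q_m$ for infinitely many $m$. It belongs to $\F$, which proves the claim.

Set $F:=E\cup\Gamma_0\cup\bigcup_{Q\in\F}P_Q$. The proof of Lemma \ref{select.lem} and Subsection \ref{complete.sect} use the selection only through (S) and (M). They apply with $E$ in place of $Q_0$, the case $s>\ell(Q_0)$ in part (b) being absent. Hence $E\subseteq F\in\BP(\E)(\theta,C')$.
\end{proof}

\end{document}
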